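\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Multi-frames and super-frames]{A short proof of the duality principle for multi-frames and super-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan, Dutkay, Han, Larson and Luef proved that, for a dual commutant pair of projective unitary representations of a countable group, the multi-frames and super-frames of one representation correspond to Riesz sequences of the other. We give a short proof whose only tools are Parseval's identity and one spectral projection. It treats both halves of the theorem at once, for a matrix of generators, and it does not assume the case of one generator. The same computation gives the Wexler--Raz biorthogonality and the Fundamental Identity, under an orthogonality condition which we show to be necessary.
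\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of \cite{BDHLL}, the duality between multi-frames and super-frames for projective unitary representations. The idea is that the norm in the Riesz inequality for one representation is exactly the frame sum for the other, evaluated at a suitable test vector.

Let $\{x_n\}$ be a countable family in a Hilbert space $H$, with inner product linear in the first variable. It is a \emph{frame} for $H$ if there are $A,B>0$ with
\begin{equation}\label{frame}
A\|x\|^2\le\sum_n|\ip{x}{x_n}|^2\le B\|x\|^2\qquad(x\in H),
\end{equation}
and a \emph{Parseval frame} if one can take $A=B=1$. It is a \emph{Riesz sequence} if there are $A,B>0$ such that, for all finitely supported scalar families $c$,
\begin{equation}\label{riesz}
A\|c\|_2^2\le\Big\|\sum_n c_nx_n\Big\|^2\le B\|c\|_2^2 .
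\end{equation}
The upper inequalities in \eqref{frame} and \eqref{riesz} are equivalent, by taking adjoints. When they hold, the family is called \emph{Bessel}, and its \emph{frame operator} $Sx=\sum_n\ip{x}{x_n}x_n$ is bounded and positive. In terms of $S$, \eqref{frame} reads $AI\le S\le BI$.

The duality principle of Gabor analysis says that the time-frequency shifts of a function along a lattice form a frame exactly when its shifts along the adjoint lattice form a Riesz sequence. It is due to Daubechies, H.~Landau and Z.~Landau \cite{DLL}, Janssen \cite{Jan}, and Ron and Shen \cite{RS}. Versions with several windows can be found in \cite{GL,JL,AJL}. Dutkay, Han and Larson \cite{DHL}, building on \cite{HL08}, carried the single window principle over to countable groups. We now describe that setting.

A \emph{projective unitary representation} $\pi$ of a countable group $G$ on $H$ assigns to each $g\in G$ a unitary $\pi(g)$, so that $\pi(e)=I$ and $\pi(g)\pi(h)$ is a unimodular multiple of $\pi(gh)$. In particular,
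\begin{equation}\label{inv}
\pi(g)^*\text{ is a unimodular multiple of }\pi(g^{-1}).
\end{equation}
We write $\pi^{(m)}$ for the direct sum of $m$ copies of $\pi$, acting on $H^{(m)}=H\oplus\dots\oplus H$, and a prime denotes the commutant. A vector $\xi$ is a \emph{frame vector}, a \emph{Riesz vector} or a \emph{Bessel vector} for $\pi$ if $\{\pi(g)\xi\}_{g\in G}$ is, respectively, a frame for all of $H$, a Riesz sequence or a Bessel family. The set of Bessel vectors is denoted by $\B_\pi$.

The frame operator of a Bessel union of orbits commutes with $\pi(G)$, because conjugation by $\pi(h)$ permutes its rank-one summands. Hence, if $\xi$ is a frame vector with frame operator $S$, then $S^{-1/2}\xi$ is a \emph{Parseval frame vector}, that is, its orbit is a Parseval frame for $H$.

\begin{defi}\label{pair}
Two projective unitary representations $\pi,\sigma$ of $G$ on $H$ form a \emph{dual commutant pair} $(\pi,\sigma)$ if $\pi(G)'=\sigma(G)''$, $\B_\pi=\B_\sigma$, $\pi$ has a frame vector, and $\sigma$ has a Riesz vector.
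\end{defi}

For example, the Gabor representations of a lattice of covolume at most one and of its adjoint lattice form such a pair; see \cite{DHL,BDHLL}.

\begin{defi}\label{multi}
A tuple $\vec\xi=(\xi_1,\dots,\xi_n)\in H^{(n)}$ is a \emph{multi-frame vector} for $\pi$ if $\{\pi(g)\xi_j:g\in G,\ 1\le j\le n\}$ is a frame for $H$. It is a \emph{super-frame vector} for $\pi$ if $\{\pi^{(n)}(g)\vec\xi\,\}_{g\in G}$ is a frame for $H^{(n)}$.
\end{defi}

These are the meanings with which the following theorem is proved in \cite{BDHLL}. The definitions printed there are worded differently in two places, which we discuss in the final remarks.

\begin{theo}[{\cite[Theorem 1.5]{BDHLL}}]\label{main}
Let $(\pi,\sigma)$ be a dual commutant pair and let $\vec\xi=(\xi_1,\dots,\xi_n)\in H^{(n)}$.
\begin{enumerate}
\item[(i)] $\vec\xi$ is a super-frame vector for $\pi$ if and only if $\{\sigma(g)\xi_j:g\in G,\ 1\le j\le n\}$ is a Riesz sequence in $H$.
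\item[(ii)] $\vec\xi$ is a multi-frame vector for $\pi$ if and only if $\{\sigma^{(n)}(g)\vec\xi\,\}_{g\in G}$ is a Riesz sequence in $H^{(n)}$.
\end{enumerate}
\end{theo}

Parts (i) and (ii) are the one-column and one-row cases of the next statement, which is the one we prove. For Gabor systems this matrix formulation is due to Jakobsen and Luef \cite{JL}; see also \cite{AJL}.

\begin{theo}\label{matrix}
Let $(\pi,\sigma)$ be a dual commutant pair. Let $(\xi_{ij})$ be an $m\times n$ matrix of vectors in $H$, with columns $u_1,\dots,u_n\in H^{(m)}$ and rows $v_1,\dots,v_m\in H^{(n)}$. Then
\[
\mathcal U=\{\pi^{(m)}(g)u_j:g\in G,\ 1\le j\le n\}
\]
is a frame for $H^{(m)}$ if and only if
\[
\mathcal V=\{\sigma^{(n)}(g)v_i:g\in G,\ 1\le i\le m\}
\]
is a Riesz sequence in $H^{(n)}$.
\end{theo}

The proof of Theorem \ref{main} in \cite{BDHLL}, the only one we know in this generality, argues the four implications separately. It relies on the single generator theorem of \cite{DHL} and on thirteen lemmas. These involve the parametrization of frame vectors by $\pi(G)''$, finite von Neumann algebras, polar decompositions of analysis operators, and the results of \cite{HL08} on orthogonal and weakly equivalent vectors. None of this is needed here. Beyond the facts recalled above, Section 2 uses only the spectral theorem for a bounded self-adjoint operator.

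The ingredients of our proof have precedents. The substitution $g\mapsto g^{-1}$ in Lemma \ref{flip} is the usual way to see that a Parseval frame vector defines a trace on $\pi(G)'$ (see \cite{GH,Fuhr}), and it occurs in \cite[Section 2]{BDHLL}. Equating a synthesis norm with a frame sum is the mechanism behind the R-duals of Casazza, Kutyniok and Lammers \cite{CKL}. Lemma \ref{positive} is an instance of the standard fact that a faithful representation of a $C^*$-algebra detects positivity. Our contribution is to observe that these suffice, once the frame sum is evaluated at the vectors $x_c$ defined in Section 2.

The method also gives the other results of \cite{BDHLL} on dual commutant pairs, namely Theorems 1.4 and 3.11(i) there. They need an additional hypothesis, which is classical in the Gabor case but does not follow from Definition \ref{pair}.

\begin{theo}\label{identities}
Let $(\pi,\sigma)$ be a dual commutant pair, let $\varphi$ be a Parseval frame vector for $\pi$, and put $\tau=\|\varphi\|^2$. Assume that $\{\sigma(g)\varphi\}_{g\in G}$ is orthogonal.
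\begin{enumerate}
\item[(i)] If $\xi$ is a frame vector for $\pi$ with frame operator $S$, then $\ip{\sigma(g)\xi}{S^{-1}\xi}=\tau\,\delta_{g,e}$ for all $g\in G$.
\item[(ii)] For all $\xi,\eta,x,y\in\B_\pi$,
\[
\sum_{g\in G}\ip{x}{\pi(g)\xi}\ip{\pi(g)\eta}{y}
=\frac1\tau\sum_{g\in G}\ip{x}{\sigma(g)y}\ip{\sigma(g)\eta}{\xi}.
\]
\item[(iii)] In Theorem \ref{matrix}, $\mathcal U$ has frame bounds $A,B$ if and only if $\mathcal V$ has Riesz bounds $\tau A,\tau B$.
\end{enumerate}
Conversely, each of {\rm(i)--(iii)} implies the orthogonality assumption.
\end{theo}

\section{Proof of Theorem \ref{matrix}}

Fix a Parseval frame vector $\varphi$ for $\pi$, and let $K$ be the closed linear span of $\sigma(G)\varphi$. For a finitely supported function $c:G\to\mathbb C$ put
\[
T_c=\sum_{g\in G}c(g)\sigma(g)\in\pi(G)'.
\]
By \eqref{inv} applied to $\sigma$, the vectors $T_c^*\varphi$ make up the linear span of $\sigma(G)\varphi$, so they are dense in $K$.

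\begin{lem}\label{flip}
For $\xi_1,\dots,\xi_m\in H$ and $T_1,\dots,T_m\in\pi(G)'$,
\[
\Big\|\sum_{i}T_i\xi_i\Big\|^2=\sum_{g\in G}\Big|\sum_{i}\ip{\pi(g)\xi_i}{T_i^*\varphi}\Big|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{inv}, $\{\pi(g)^*\varphi\}_{g\in G}$ is a Parseval frame, so $\|y\|^2=\sum_g|\ip{\pi(g)y}{\varphi}|^2$ for all $y\in H$. Take $y=\sum_iT_i\xi_i$ and commute $T_i$ with $\pi(g)$.
\end{proof}

\begin{lem}\label{size}
There are $\alpha,\beta>0$ such that $\alpha\|c\|_2^2\le\|T_c^*\varphi\|^2\le\beta\|c\|_2^2$ for every finitely supported $c$.
\end{lem}

\begin{proof}
The upper bound holds by \eqref{inv}, since $\varphi\in\B_\pi=\B_\sigma$. For the lower bound, take a Riesz vector $\psi$ for $\sigma$, with lower Riesz bound $A$. Since $\psi\in\B_\sigma=\B_\pi$, its $\pi$-orbit has a Bessel bound $B$. By Lemma \ref{flip},
\[
A\|c\|_2^2\le\|T_c\psi\|^2=\sum_{g\in G}|\ip{\pi(g)\psi}{T_c^*\varphi}|^2\le B\|T_c^*\varphi\|^2 .\qedhere
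\]
\end{proof}

\begin{lem}\label{positive}
Let $R$ be a bounded self-adjoint operator on $H^{(m)}$ that commutes with $\pi^{(m)}(G)$. If $\ip{Rx}{x}\ge0$ for all $x\in K^{(m)}$, then $R\ge0$.
\end{lem}

\begin{proof}
The orthogonal projection onto $K$ lies in $\sigma(G)'$, so $K$ is invariant under $\sigma(G)''=\pi(G)'$. Let $Q$ be the spectral projection of $R$ for $(-\infty,0)$. It commutes with $\pi^{(m)}(G)$, so its matrix entries $Q_{ik}$ lie in $\pi(G)'$, and hence $QK^{(m)}\subseteq K^{(m)}$. Every nonzero $y$ in the range of $Q$ has $\ip{Ry}{y}<0$, so $QK^{(m)}=\{0\}$. In particular $Q_{ik}\varphi=0$. Then $Q_{ik}$ vanishes on the frame $\{\pi(g)\varphi\}$, and so $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
The family $\mathcal U$ is Bessel exactly when all $\xi_{ij}\in\B_\pi$, and $\mathcal V$ is Bessel exactly when all $\xi_{ij}\in\B_\sigma$. (Test on a single coordinate for one direction, and use Cauchy--Schwarz for the other.) As $\B_\pi=\B_\sigma$, we may assume that both are Bessel, and only the lower bounds remain. Let $S$ be the frame operator of $\mathcal U$. It commutes with $\pi^{(m)}(G)$.

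For a tuple $c=(c_1,\dots,c_m)$ of finitely supported functions on $G$, put
\[
x_c=(T_{c_1}^*\varphi,\dots,T_{c_m}^*\varphi).
\]
These vectors are dense in $K^{(m)}$, and $\alpha\|c\|_2^2\le\|x_c\|^2\le\beta\|c\|_2^2$ by Lemma \ref{size}. Applying Lemma \ref{flip} to each column gives
\begin{equation}\label{key}
\begin{split}
\Big\|\sum_{i,g}c_i(g)\sigma^{(n)}(g)v_i\Big\|^2
&=\sum_j\Big\|\sum_iT_{c_i}\xi_{ij}\Big\|^2\\
&=\sum_{j,g}|\ip{\pi^{(m)}(g)u_j}{x_c}|^2=\ip{Sx_c}{x_c}.
\end{split}
\end{equation}
Therefore $\mathcal V$ has a lower Riesz bound if and only if, for some $a>0$, we have $\ip{Sx}{x}\ge a\|x\|^2$ for all $x\in K^{(m)}$. By Lemma \ref{positive} with $R=S-aI$, this inequality holds on $K^{(m)}$ if and only if it holds on $H^{(m)}$, that is, if and only if $a$ is a lower frame bound for $\mathcal U$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{identities}}

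We keep the notation of Section 2. For $\xi,\eta\in\B_\pi$ let
\[
S_{\xi,\eta}x=\sum_{g\in G}\ip{x}{\pi(g)\eta}\pi(g)\xi .
\]
Then $S_{\xi,\eta}\in\pi(G)'$, so $S_{\xi,\eta}\varphi\in K$, and $S_{\xi,\eta}^*=S_{\eta,\xi}$. Expanding in the Parseval frame $\{\pi(g)^*\varphi\}$ gives, for every $T\in\pi(G)'$,
\begin{equation}\label{polar}
\ip{T\xi}{\eta}=\sum_{g\in G}\ip{\pi(g)\xi}{T^*\varphi}\ip{\varphi}{\pi(g)\eta}
=\ip{S_{\xi,\eta}\varphi}{T^*\varphi}.
\end{equation}
This identity does not use the orthogonality assumption.

(i) For $\eta=S^{-1}\xi$ we have $S_{\xi,\eta}=I$. So \eqref{polar} with $T=\sigma(g)$ gives
\[
\ip{\sigma(g)\xi}{S^{-1}\xi}=\ip{\sigma(g)\varphi}{\varphi}=\tau\,\delta_{g,e}.
\]

(ii) The left side equals $\ip{S_{\eta,\xi}x}{y}$. By \eqref{polar} with $T=S_{\eta,\xi}$, this is $\ip{S_{x,y}\varphi}{S_{\xi,\eta}\varphi}$. We compute this inner product in the orthonormal basis $\{\tau^{-1/2}\sigma(g)^*\varphi\}$ of $K$, reading off the coordinates from \eqref{polar}. The result is
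\[
\frac1\tau\sum_{g\in G}\ip{\sigma(g)x}{y}\,\overline{\ip{\sigma(g)\xi}{\eta}}
=\frac1\tau\sum_{g\in G}\ip{x}{\sigma(g)^*y}\ip{\sigma(g)^*\eta}{\xi}.
\]
Now replace $g$ by $g^{-1}$. The unimodular factors from \eqref{inv} cancel.

(iii) As before, we may assume that both families are Bessel. Orthogonality gives $\|x_c\|^2=\tau\|c\|_2^2$. By \eqref{key}, $\mathcal V$ has Riesz bounds $\tau A,\tau B$ if and only if $A\|x\|^2\le\ip{Sx}{x}\le B\|x\|^2$ on $K^{(m)}$. Apply Lemma \ref{positive} to $S-AI$ and to $BI-S$.

For the converse, take all vectors equal to $\varphi$, with $m=n=1$ in (iii). Then each of (i)--(iii) forces $\ip{\sigma(g)\varphi}{\varphi}=0$ for $g\ne e$, which is the orthogonality assumption. \qed

\bigskip
\noindent\textbf{Final Remarks.} We explain how our hypotheses relate to those printed in the arXiv version of \cite{BDHLL}. Nothing below is used in the proofs.

\smallskip
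(1) \emph{Super-frames.} The abstract, Corollary 1.6 and the proof of Theorem 3.11(ii) in \cite{BDHLL} use super-frames in the sense of Definition \ref{multi}. Definition 1.2 there asks for more: each $\xi_j$ is to be a frame vector, and the analysis operators are to have mutually orthogonal ranges, that is, $S_{\xi_i,\xi_j}=0$ for $i\ne j$.

This notion is also easy to characterize. The operator $S_{\xi,\eta}\in\pi(G)'$ is zero exactly when the vector $S_{\xi,\eta}\varphi\in K$ is zero. By \eqref{polar}, this happens exactly when $\sigma(G)\xi\perp\sigma(G)\eta$, a fact from \cite{HL08}. Together with Theorem \ref{matrix} for $m=n=1$, this shows that the stronger condition holds if and only if $\{\sigma(g)\xi_j\}_{g,j}$ is a Riesz sequence \emph{whose $n$ orbits are mutually orthogonal}.

The last clause cannot be dropped. On $L^2(\R)$ take the Gabor pair
\[
\pi(k,l)f(t)=e^{2\pi ikt}f(t-l/2),\qquad \sigma(k,l)f(t)=e^{4\pi ikt}f(t-l).
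\]
The $\sigma$-orbits of $1_{[0,1/2)}$ and $1_{[1/2,1)}$ together form an orthogonal basis with equal norms. Hence those of $\xi_1=1_{[0,1/2)}$ and $\xi_2=1_{[0,1)}$ form a Riesz basis, although $\ip{\xi_1}{\xi_2}\neq0$.

\smallskip
(2) \emph{The Riesz vector.} Definition 1.1 of \cite{BDHLL} does not say which of the two representations has the Riesz vector. The proofs there, like \cite{DHL}, take it to be $\sigma$. This is no restriction on Theorem \ref{main}: since $\pi$ has a frame vector, the conclusion for $n=1$ itself implies that $\sigma$ has a Riesz vector.

\smallskip
(3) \emph{The orthogonality assumption.} Let $G=\Z$, $H=L^2[0,1]$ and $h(t)=(t+t^2)/2$. Let $\pi(k)$ and $\sigma(k)$ be multiplication by $e^{2\pi ikt}$ and $e^{2\pi ikh(t)}$. Both representations generate the maximal abelian algebra $L^\infty[0,1]$, and $\varphi=1$ is a Parseval frame vector for $\pi$. With $w=(h^{-1})'$, a change of variables gives
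\[
\|T_c\xi\|^2=\int_0^1\Big|\sum_kc(k)e^{2\pi iks}\Big|^2\,|\xi(h^{-1}(s))|^2\,w(s)\,ds .
\]
Since $2/3\le w\le2$, we get $\B_\sigma=L^\infty[0,1]=\B_\pi$, and $\varphi$ is a Riesz vector for $\sigma$. So $(\pi,\sigma)$ is a dual commutant pair. But $w$ is not constant, so $\{\sigma(k)\varphi\}$ is not orthogonal.

Thus Theorems 1.4 and 3.11(i) of \cite{BDHLL}, and the tight frame clause of Theorem 1.2 quoted there, require the assumption made in Theorem \ref{identities}. It plays the same role as the alignment of traces in the work of Enstad and Luef \cite{EL} on Bessel duality. Theorems \ref{main} and \ref{matrix} hold without it.

\begin{thebibliography}{99}

\bibitem{AJL} A. Austad, M. S. Jakobsen and F. Luef, \emph{Gabor duality theory for Morita equivalent $C^*$-algebras}, arXiv:1905.01889.

\bibitem{BDHLL} R. Balan, D. Dutkay, D. Han, D. Larson and F. Luef, \emph{A duality principle for groups II: Multi-frames meet super-frames}, arXiv:1812.03019. Numbering refers to this version.

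\bibitem{CKL} P. G. Casazza, G. Kutyniok and M. C. Lammers, \emph{Duality principles in frame theory}, J. Fourier Anal. Appl. 10 (2004), 383--408.

\bibitem{DLL} I. Daubechies, H. J. Landau and Z. Landau, \emph{Gabor time-frequency lattices and the Wexler--Raz identity}, J. Fourier Anal. Appl. 1 (1995), 437--478.

\bibitem{DHL} D. Dutkay, D. Han and D. Larson, \emph{A duality principle for groups}, J. Funct. Anal. 257 (2009), 1133--1143.

\bibitem{EL} U. Enstad and F. Luef, \emph{Bessel duality of Gabor systems: A von Neumann algebraic perspective}, arXiv:2510.23575.

\bibitem{Fuhr} H. F\"uhr, \emph{Admissible vectors and traces on the commuting algebra}, arXiv:math/0209245.

\bibitem{GH} J.-P. Gabardo and D. Han, \emph{Frame representations for group-like unitary operator systems}, J. Operator Theory 49 (2003), 223--244.

\bibitem{GL} K. Gr\"ochenig and Y. Lyubarskii, \emph{Gabor (super)frames with Hermite functions}, Math. Ann. 345 (2009), 267--286.

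\bibitem{HL08} D. Han and D. Larson, \emph{Frame duality properties for projective unitary representations}, Bull. London Math. Soc. 40 (2008), 685--695.

\bibitem{JL} M. S. Jakobsen and F. Luef, \emph{Duality of Gabor frames and Heisenberg modules}, J. Noncommut. Geom. 14 (2020); arXiv:1806.05616.

\bibitem{Jan} A. J. E. M. Janssen, \emph{Duality and biorthogonality for Weyl--Heisenberg frames}, J. Fourier Anal. Appl. 1 (1995), 403--436.

\bibitem{RS} A. Ron and Z. Shen, \emph{Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$}, Duke Math. J. 89 (1997), 237--282.

\end{thebibliography}
\end{document}
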